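\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\cone}{\mathsf{cone}}
\newcommand{\Find}{\mathsf{Find}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\RL}{\mathcal{R}}
\newcommand{\AL}{\mathcal{A}}

\title{The Thinnest Lattice Covering by a Convex Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the problem of computing a thinnest lattice covering of the plane by translates of a convex $n$-gon $P$, or equivalently a largest centrally symmetric hexagon in $P$. In 1990 Mount and Silverman solved it in linear time for centrally symmetric $P$, and solved the corresponding packing problem in linear time for every $P$. We treat the remaining case, covering by an arbitrary convex polygon, and give a deterministic $O(n^2\log^2 n)$ time algorithm.

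We also show that the linear bound does not extend to this case. The problem needs $\Omega(n\log n)$ steps in the algebraic computation tree model, even though the vertices are given in order. Moreover, it is 3SUM-hard. Both hardness results hold for polygons arbitrarily close to an affine-regular hexagon.
\end{abstract}

\section{Introduction}

Lattice packings and lattice coverings are basic objects in the geometry of numbers. Let $P$ be a convex polygon whose $n$ vertices are given in counterclockwise order. A lattice $\Lambda$ is a \emph{covering lattice} of $P$ if $P+\Lambda=\mathbb{R}^2$. The density of the covering is $\mathrm{area}(P)/\det\Lambda$. Thus the thinnest covering is described by
\[
h(P):=\max\{\det\Lambda \mid P+\Lambda=\mathbb{R}^2\}.
\]
By a theorem of F\'ary \cite{Fary} (see also \cite[Section 2.1]{Xue}), $h(P)$ equals the largest area of a centrally symmetric convex hexagon contained in $P$, where a parallelogram counts as a hexagon. Such a hexagon tiles the plane by a lattice, and this lattice is optimal for $P$.

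Mount and Silverman \cite{MS} computed the densest lattice packing of any convex polygon in $O(n)$ time. They obtained the same bound for the thinnest lattice covering, but only for centrally symmetric polygons. For packing, symmetry costs nothing, since $P$ may be replaced by $(P-P)/2$. This replacement does not preserve covering lattices. We show that the general covering problem is in fact harder than the other two, and that it can nevertheless be solved in nearly quadratic time.

\subsection{Hexads and their value}

Write $[a,b]$ for the determinant of two vectors. Indices of six-tuples are taken modulo 6.

\begin{description}
\item[Hexads.] A \emph{hexad} is a tuple of points $x=(x_1,\dots,x_6)$ with $x_1+x_4=x_2+x_5=x_3+x_6$. Half of this common sum is its \emph{center} $z$. The hexad is \emph{in $P$} if all six points are. The points may coincide and need not be in convex position.

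\item[Chords and value.] The \emph{chords} of $x$ are the vectors $d_j=x_{j+1}-x_{j-1}$. They satisfy
\[
d_{j+3}=-d_j,\qquad d_2=x_3-x_1,\qquad d_3=x_4-x_2=x_5-x_1 .
\]
The \emph{value} of $x$ is
\begin{equation}\label{eq:value}
A(x):=\frac12\sum_{j=1}^6[x_j,x_{j+1}]=[x_3-x_1,\,x_5-x_1].
\end{equation}
A \emph{shift} of $x$ is a cyclic relabeling of its points. It preserves the value.
\end{description}

\begin{fact}\label{fact:value}
The convex hull of a hexad $x$ has area at least $A(x)$. Hence $h(P)$ is the largest value of a hexad in $P$, and a hexad of this value gives an optimal lattice in constant time.
\end{fact}

\begin{proof}
Put $q_j=x_j-z$. Then $A(x)=[q_1,q_2]+[q_2,q_3]+[q_1,q_3]$. If the hull has six vertices, its area is the sum of the absolute values of these three terms. Otherwise, say, $q_3=\alpha q_1+\beta q_2$ with $|\alpha|+|\beta|\le1$. That sum is then at most $2|[q_1,q_2]|$, which is the area of the hull. Conversely, the vertices of a symmetric hexagon, listed counterclockwise, form a hexad whose value is its area.
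\end{proof}

\subsection{Our results}

\begin{theorem}[Algorithm]\label{thm:alg}
A thinnest lattice covering by any convex $n$-gon can be computed deterministically in $O(n^2\log^2n)$ time on the real RAM.
\end{theorem}

Integer 3SUM asks, for three sets $X,Y,Z$ of $n$ integers of absolute value $n^{O(1)}$, whether $a+b=c$ for some $(a,b,c)\in X\times Y\times Z$.

\begin{theorem}[Hardness]\label{thm:hard}
Consider the problem of deciding whether $h(P)\ge h_0$, given a number $h_0$ and the vertices of a convex polygon $P$ in counterclockwise order.
\begin{enumerate}
\item Algebraic computation trees need depth $\Omega(n\log n)$ to solve it for polygons with at most $n$ vertices.
\item Integer 3SUM reduces in $O(n\log n)$ time to one instance of it, which has $O(n)$ vertices and rational data of $O(\log n)$ bits.
\end{enumerate}
\end{theorem}

\begin{remark}
Part 1 excludes a linear bound in its model without any hypothesis. Part 2 does not show that the exponent 2 is optimal. Alman and Vassilevska Williams \cite{AV} recently solved 3SUM in truly subquadratic time, and a randomized $O(n^{1.921})$ bound is now known \cite{S}. Part 2 shows that a word RAM algorithm for our problem with exponent $1.9$, let alone a nearly linear one, would improve on these results. We do not determine the exact exponent.
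\end{remark}

\paragraph{Related work.}
The hexads in $P$ form an 8-dimensional polytope with at most $6n$ facets. Maximizing the quadratic form $A$ over each of its faces gives an $O(n^4)$ time method. We know of no better earlier bound for general $P$. Other extremal figures in a convex polygon are easier to find: Chan and Hair \cite{CH} compute the largest similar copy of a fixed polygon in nearly linear time. Jin \cite{Jin1,Jin2} studied the midpoint regions of two edges, and the point that maximizes the product of the distances to two lines, in connection with largest parallelograms. Both objects are used below, as the patches and in Lemma~\ref{lem:query}(3). The notion of 3SUM-hardness is due to Gajentaan and Overmars \cite{GO}. Barequet and Har-Peled \cite{BH} established it for containment problems with two polygons of unbounded size. In our problem the contained figure has only six vertices.

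\paragraph{Organization.}
Section~\ref{sec:pre} states six lemmas, and Section~\ref{sec:over} outlines both main proofs. The lemmas are proved in Section~\ref{sec:lemmas}. Sections~\ref{sec:alg} and~\ref{sec:hard} prove Theorems~\ref{thm:alg} and~\ref{thm:hard}. Section~\ref{sec:hard} can be read directly after this introduction.

\section{Preliminaries: definitions and lemmas}\label{sec:pre}

Edges of $P$ are closed segments. For the algorithm we assume that \textbf{no two edges are parallel}. This assumption is removed in Subsection~\ref{sub:parallel}. For an edge $e$, let $\vec e$ be its counterclockwise edge vector, so that $[\,\cdot\,,\vec e\,]$ is maximized over $P$ exactly on $e$.

\subsection{Patches and the optimal hexad}

\begin{description}
\item[Patches.] A \emph{patch} is an ordered pair $B=(f,g)$ of distinct edges. We also write $B$ for the parallelogram $(f+g)/2$. Each $z\in B$ is the midpoint of unique points $B^+(z)\in f$ and $B^-(z)\in g$, called the \emph{ends} of $B$ at $z$. They are affine functions of $z$. The reversed patch is $\overline B=(g,f)$.

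\item[Cones.] Let $\cone(B)$ be the closed convex cone spanned by $\vec f$ and $-\vec g$. Note that $\cone(\overline B)=-\cone(B)$.

\item[The hexad $x^*$.] Among the hexads in $P$ of value $h(P)$, fix one that maximizes $\Phi=|d_1|^2+|d_2|^2+|d_3|^2$, and call it $x^*$. Its shifts have the same properties. Since $h(P)>0$, its chords are nonzero and its center $z^*$ is interior to $P$.
\end{description}

\begin{lemma}\label{lem:interior}
If the point $x_2$ of $x^*$ is interior to $P$, then $x_1,x_3,x_5$ are vertices of $P$, and $x_5$ maximizes $[x_3-x_1,\,\cdot\,]$ over $P$.
\end{lemma}

\begin{lemma}[\textsc{Stability}]\label{lem:stable}
Suppose that all points of $x^*$ lie on $\partial P$. There are edges $f_j\ni x_j$ such that:
\begin{enumerate}
\item for every $j$, the pair $B_j=(f_j,f_{j+3})$ is a patch and $d_j\in\cone(B_j)$;
\item if $u\neq0$ is a hexad and $x_j+tu_j\in f_j$ for all $j$ and all small $|t|$, then $A(x^*+tu)$ is strictly concave in $t$.
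\end{enumerate}
\end{lemma}

\subsection{Three queries}

A \emph{peak} of a quadratic polynomial $F$ on $\mathbb{R}^2$ is a local maximum of $F$ on $P$ that lies in the relative interior of an edge along which $F$ is strictly concave.

\begin{lemma}\label{lem:query}
Each of the following tasks takes $O(\log^2n)$ time.
\begin{enumerate}
\item Given a bounded intersection of $O(1)$ half-planes and translates of $\pm P$, report that it is empty or find its extreme face in a given direction.
\item Given $z\in P$ and $d\ne0$, list the set $\Find(z,d)$ of patches $B$ with $z\in B$ and $d\in\cone(B)$. This set has $O(1)$ elements.
\item Given a quadratic polynomial, list $O(1)$ points that include all its peaks.
\end{enumerate}
\end{lemma}

\subsection{Two lists of quadratic size}

For a vertex $v$, put $\Gamma_v=(v+\partial P)/2$. The \emph{marks} of $v$ are the vertices of $P$ and the endpoints of the segments $P\cap\ell$, where $\ell$ runs over the lines through $v$ parallel to an edge. There are $O(n)$ marks.

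\begin{definition}[Pins]
Let $B=(f,g)$ be a patch. The pair $(z,B)$ is a \emph{pin} of $v$ if, for some edge $e$ and some mark $y$ of $v$, the point $z$ is an endpoint of
\[
\frac{v+e}2\cap\frac{y+g}2\ \text{ with }y\in f,
\qquad\text{or of}\qquad
\frac{v+e}2\cap\frac{f+y}2\ \text{ with }y\in g.
\]
A set consisting of one point has that point as its endpoint.
\end{definition}

\begin{lemma}[\textsc{Rooted list}]\label{lem:root}
In $O(n^2\log^2n)$ time we can compute a list $\RL$ of $O(n^2)$ triples with the following property. Let $v$ be a vertex, let $B_2,B_3$ be patches, and let $z\in\Gamma_v\cap B_2\cap B_3$. Put $d_2=B_3^+(z)-v$ and $d_3=B_2^-(z)-v$. Then $(v,B_2,B_3)\in\RL$ in each of these cases:
\begin{enumerate}
\item $(z,B_i)$ is a pin of $v$ and $0\ne d_j\in\cone(B_j)$, where $\{i,j\}=\{2,3\}$;
\item $0\neq d_j\in\cone(B_j)$ for both $j=2$ and $j=3$.
\end{enumerate}
\end{lemma}

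\begin{lemma}[\textsc{Aligned list}]\label{lem:align}
In $O(n^2\log^2n)$ time we can compute a list $\AL$ of $O(n^2)$ triples of patches that contains every $(B_1,B_2,B_3)$ satisfying both of these conditions:
\begin{enumerate}
\item some vertex of $B_1\cap B_2$ lies in $B_3$;
\item for some $z'\in B_1\cap B_2$, the vector $B_2^-(z')-B_1^+(z')$ is nonzero, is parallel to an edge of $P$, and lies in $\cone(B_3)$.
\end{enumerate}
\end{lemma}

\begin{lemma}[\textsc{Completeness}]\label{lem:complete}
Suppose that each point $x_j$ of $x^*$ lies in the relative interior of an edge $f_j$, and put $B_j=(f_j,f_{j+3})$. After a suitable shift, either $(B_1,B_2,B_3)\in\AL$, or $(v,B_2,B_3)\in\RL$ for an endpoint $v$ of $f_1$.
\end{lemma}

\section{Technique overview}\label{sec:over}

\subsection*{Overview of the algorithm}

An inscribed hexad is determined by its center and by three patches containing that center. For fixed patches the value is a quadratic function of the center, so it is maximized in constant time. The difficulty is to find the patches. There are $\Theta(n^2)$ of them, and they overlap.

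We do not build their overlay. By stability, the center and two of the patches determine the third up to $O(1)$ choices. Suppose that $x_1$ is a vertex $v$. We slide the center along $\Gamma_v$ and keep the patches $B_2,B_3$. The point $x_4$ may pass many vertices, and we ignore these events. The motion stops at a pin, and $v$ has only $O(n)$ pins. This gives the list $\RL$. The list $\AL$ is needed only when $x^*$ uses no vertex.

A triple of $\RL$ does not locate $x_4$. If $x_4$ is inside an edge, we find it by binary search. If it is a vertex, we find it by extreme point queries in three dimensions.

\subsection*{Overview of the hardness proof}

We replace each corner of an affine-regular hexagon by a tiny convex chain, with the chains at opposite corners slightly tilted against each other. A nearly optimal hexad has one point near each chain. To first order, the positions $t_1,\dots,t_6$ of these points along the chains have two degrees of freedom. The tilt gives a relation $t_4=\sigma t_1+\rho t_2$ with $\rho$ small, and this relation encodes $a+b=c$. The vertices of the first four chains lie on parabolas whose curvatures are matched to the second-order term of $A$. As a result, the value reaches a threshold only when $x_1,x_2,x_4$ are all close to vertices.

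\section{Proofs of the lemmas in Section~\ref{sec:pre}}\label{sec:lemmas}

\subsection{The optimal hexad (Lemmas~\ref{lem:interior} and~\ref{lem:stable})}

\begin{proof}[Proof of Lemma~\ref{lem:interior}]
Suppose that $x_k$ is not a vertex, where $k$ is odd. Choose $u\ne0$ with $x_k\pm u\in P$. For $|t|\le1$ put $x_k(t)=x_k+tu$, and keep the other two odd points fixed. Let $\varsigma\in\{1,-1\}$ be the sign of $t$, and put
\begin{align*}
x_4(t)&=(1-|t|)x_4+|t|\,x_3(\varsigma),\\
x_6(t)&=(1-|t|)x_6+|t|\,x_1(\varsigma),\\
x_2(t)&=x_1(t)+x_4(t)-x_5(t).
\end{align*}
Then $x_6(t)-x_4(t)=x_1(t)-x_3(t)$, so $x(t)$ is a hexad. Its points other than $x_2(t)$ lie in $P$ by convexity. So does $x_2(t)$ for small $|t|$, because $x_2$ is interior. By \eqref{eq:value}, $A(x(t))$ is affine in $t$, and hence constant by optimality. But $\Phi(x(t))$ is strictly convex in $t$. This contradicts the choice of $x^*$.

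Finally, any small move of $x_5$ in $P$ can be compensated by the opposite move of $x_2$. So $x_5$ is a local, and hence global, maximum of the linear function $[x_3-x_1,\,\cdot\,]$ on $P$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
1. It suffices to treat $j=1,2,3$. Replacing $(x_j,x_{j+3})$ by $(x_j+u,x_{j+3}-u)$ adds $[u,d_j]$ to the value. So $x_j$ maximizes $[\,\cdot\,,d_j]$ over $P\cap(2z^*-P)$. Therefore $d_j$ is a nonnegative combination of vectors of two kinds: $\vec f$ with $x_j\in f$, and $-\vec g$ with $x_{j+3}\in g$. Both kinds are present.

Since $z^*$ is interior, each such vector $w$ satisfies $[x_j-z^*,w]>0$. The vectors are thus linearly ordered by angle, and $d_j$ lies between the first and the last. If these two are of different kinds, take them. Otherwise take a vector of the other kind, together with the first or the last, so that $d_j$ lies between the two. The resulting edges are distinct, again because $z^*$ is interior.

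2. The function $A(x^*+tu)$ is quadratic and has a local maximum at $0$. If it is not strictly concave, it is constant. Then the choice of $x^*$ forces all chords to be independent of $t$. This means $u_1=u_3=u_5$ and $u_2=u_4=u_6$. After a shift, $u_1\neq0$. The edges $f_1,f_3,f_5$ are all parallel to $u_1$, so they coincide. Then $A(x^*)=0$, a contradiction.
\end{proof}

\subsection{The queries (Lemma~\ref{lem:query})}

\begin{proof}[Proof of Lemma~\ref{lem:query}]
1. This is a standard nested binary search; compare Reichling \cite{Rei}. Let the given direction be that of the abscissa $\xi$, and restrict $\xi$ to the interval where the vertical line meets every given set. Let $w(\xi)$ be the height of the lowest upper boundary minus that of the highest lower boundary. This function is concave, and its value and one-sided slopes are found in $O(\log n)$ time.

We seek the largest $\xi$ with $w(\xi)\ge0$. If it exists, it is at least a test value $\xi_0$ when $w(\xi_0)\ge0$ or the right slope at $\xi_0$ is positive. Otherwise it is less than $\xi_0$. A binary search over the vertices of each upper and lower chain leaves a problem of constant size.

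\smallskip
2. If $z$ lies on an edge $e$, then both ends of any patch at $z$ lie on $e$. Only $O(1)$ patches need to be tested. Now let $z$ be interior, and let $B=(f,g)\in\Find(z,d)$. The point $B^+(z)$ maximizes both $[\,\cdot\,,\vec f\,]$ and $[\,\cdot\,,-\vec g\,]$ over $P\cap(2z-P)$. So it is a vertex of this polygon that maximizes $[\,\cdot\,,d]$. By part 1 we find the at most two such vertices $y$. We then test the patches formed by an edge through $y$ and an edge through $2z-y$.

\smallskip
3. Suppose that $F$ has a peak $y$, so that its Hessian has a negative eigenvalue. Below, $\ell_1,\ell_2$ denote affine functions with independent linear parts, and $c$ is a constant. There are three cases.

\emph{Case 1: $F=c-\ell_1^2$.} Then $\ell_1(y)=0$, and $y$ is an endpoint of $P\cap\{\ell_1=0\}$.

\emph{Case 2: $F$ is strictly concave, or $F=\ell_2-\ell_1^2$.} Then $F$ is concave, and $y$ is its unique maximizer on $P$.

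\emph{Case 3: $F=c+\ell_1\ell_2$.} Along the edge of $y$, the slopes $\alpha_1,\alpha_2$ of $\ell_1,\ell_2$ satisfy $\alpha_1\alpha_2<0$ and $\alpha_1\ell_2(y)+\alpha_2\ell_1(y)=0$. Hence $\ell_1(y)$ and $\ell_2(y)$ have the same sign or are both zero. If both were zero, $F$ would increase in both directions along a line through $y$ that enters $P$, which is impossible. Trying both choices of sign, we may assume that both are positive. Then $y$ is the unique maximizer of the concave function $\sqrt{\ell_1\ell_2}$ on $P\cap\{\ell_1,\ell_2\ge0\}$.

In Cases 2 and 3, the maximum of the concave function over a vertical segment is concave in the abscissa, and is evaluated in $O(\log n)$ time. (In Case 3 we compare squares.) Binary searches over the upper and lower chains of $P$, comparing consecutive vertices, confine $y$ to a vertical strip that meets $O(1)$ edges. We return a maximizer of $F$ on each of these edges.
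\end{proof}

\subsection{The two lists (Lemmas~\ref{lem:root} and~\ref{lem:align})}

For a nonzero vector $t\in P-P$, consider the lines parallel to $t$ that cut $P$ in a segment of length at least $|t|$. Call the two outermost ones the \emph{$t$-lines}. They may coincide. They support $P\cap(P+t)$, so Lemma~\ref{lem:query}(1) finds them. Note also that any line meets at most four edges.

\begin{fact}\label{fact:lines}
If $y$ and $y+t$ both lie on $\partial P$, then they lie on a $t$-line.
\end{fact}

\begin{proof}
The length of the cut is a concave function of the position of the line. It is constant on no interval, since no two edges are parallel. So a line strictly between the $t$-lines has a cut longer than $|t|$. Such a line meets $\partial P$ only at the two endpoints of its cut.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:root}]
\emph{Computing the pins.} Fix $v$ and compute its marks by binary searches. Let $y\ne v$ be a mark and put $t=y-v$. If $v+e$ meets $y+g$, then $e$ meets $g+t$. By Fact~\ref{fact:lines}, both $e$ and $g$ meet a $t$-line. So $y$ gives $O(1)$ pins, found in $O(\log^2n)$ time. For $y=v$, the edges $e$ and $g$ must be equal or adjacent, which gives $O(n)$ pins. Thus all vertices together have $O(n^2)$ pins.

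\smallskip
\emph{The list.} For each vertex $v$ and each of its pins $(z,B)$, with $B=(f,g)$, do the following.
\begin{itemize}
\item Put $d=B^-(z)-v$. If this is zero, let $d$ instead point from $v$ along $g$. Add $(v,B,B')$ for all $B'\in\Find(z,d)$.
\item Put $d=B^+(z)-v$. If this is zero, let $d$ instead point from $v$ along $f$. Add $(v,B',B)$ for all $B'\in\Find(z,d)$.
\end{itemize}
The size and time bounds follow from Lemma~\ref{lem:query}(2). Case 1 of the lemma holds by construction.

\smallskip
\emph{Case 2.} The marks of $v$ cut $\partial P$ into open segments, which we call \emph{pieces}. We need two observations.
\begin{enumerate}
\item[(i)] For any patch $B$, the truth of $y-v\in\cone(B)$ does not change as $y$ moves within a piece.
\item[(ii)] Let $z\in\Gamma_v\cap B$, and suppose that $(z,B)$ is not a pin. Then all points of $\Gamma_v$ near $z$ lie in $B$. At these points, each end of $B$ stays in the same piece or at the same mark.
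\end{enumerate}

For (i), if the piece lies on an edge through $v$, the direction of $y-v$ is constant. Otherwise $y-v$ is never parallel to an edge, so it cannot cross the boundary of the cone.

For (ii), let $B=(f,g)$. If neither end is a mark, then $z$ is interior to $B$, and the claim is clear. Suppose that $B^+(z)=y$ is a mark; the other case is symmetric. Choose $e$ with $z\in(v+e)/2$. The point $z$ lies in $\frac{v+e}2\cap\frac{y+g}2$ and is not an endpoint of this set. So the set is a segment, $g=e$, and $\Gamma_v$ follows this segment near $z$. On it, $B^+$ equals $y$. The end $B^-(z)$ is not a mark, since otherwise $f=e$ as well. This proves (ii).

Now move $z$ along $\Gamma_v$ towards the point $v\in\Gamma_v$. Stop at the first point $z'$ for which $(z',B_2)$ or $(z',B_3)$ is a pin. By (ii), and because patches are closed, the moving point stays in both patches until it stops. It does stop: at $v$ both ends of each patch would equal $v$, which gives a pin. If $z'=z$, we are in Case 1.

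Otherwise, say $(z',B_2)$ is a pin. By (i) and (ii), the vector $B_2^--v$ is nonzero and lies in $\cone(B_3)$ at all points before $z'$. If it is nonzero at $z'$, it lies in this closed cone there too. If it is zero at $z'$, then $B_2^-$ has approached $v$ along its edge, and the direction of this edge away from $v$ lies in the cone. In both cases $(v,B_2,B_3)$ was added to $\RL$. The argument for a pin $(z',B_3)$ is the same.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:align}]
Fix one of the $2n$ directions $d=\pm\vec e$. As $\lambda>0$ grows, the two $\lambda d$-lines move monotonically towards each other. Hence the set of at most eight edges that they meet changes $O(n)$ times. One merge along $\partial P$ lists all these sets in $O(n)$ time. For every two patches $B_1,B_2$ formed from one such set, and every vertex $z$ of $B_1\cap B_2$, add $(B_1,B_2,B_3)$ for all $B_3\in\Find(z,d)$. The size and time bounds follow.

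Suppose that $(B_1,B_2,B_3)$ satisfies the two conditions. Then
\[
B_2^-(z')-B_1^+(z')=B_1^-(z')-B_2^+(z')=\lambda d
\]
for some $\lambda>0$ and one of our directions $d$, with $d\in\cone(B_3)$. By Fact~\ref{fact:lines}, all edges of $B_1$ and $B_2$ meet the $\lambda d$-lines. So the pair was considered for $d$, and $B_3$ was found at the vertex given by the first condition.
\end{proof}

\subsection{Completeness of the lists (Lemma~\ref{lem:complete})}

\begin{proof}[Proof of Lemma~\ref{lem:complete}]
The center $z^*$ is interior to every $B_j$. Regard $x_j=B_j^+(z)$ as a function of $z$. Then $d_j$ is an affine function on $B_{j+1}\cap B_{j+2}$, and $0\ne d_j(z^*)\in\cone(B_j)$ by Lemma~\ref{lem:stable}. Call $j$ \emph{safe} if $0\ne d_j(z)\in\cone(B_j)$ for all $z\in B_{j+1}\cap B_{j+2}$.

\smallskip
\emph{Claim. If $3$ is not safe, then $(B_1,B_2,B_3)$ satisfies condition 2 of Lemma~\ref{lem:align}.}

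Suppose that the condition fails. Then $d_3(z^*)$ is parallel to no edge, and $d_3$ takes no nonzero value on the boundary of $\cone(B_3)$. So $d_3$ stays inside the cone along every segment from $z^*$ on which it does not vanish. Since $3$ is not safe, $d_3(z_0)=0$ for some $z_0\in B_1\cap B_2$.

At $z_0$ we have $x_1=x_5$ and $x_2=x_4$. Also $f_1\ne f_5$ and $f_2\ne f_4$, since $d_3(z^*)$ is parallel to no edge. Hence $f_1\cap f_5=\{v\}$ and $f_2\cap f_4=\{v'\}$ for vertices $v,v'$, and $z_0=(v+v')/2$. Thus $z_0$ is the only zero of $d_3$, and it is a corner of both patches.

Take $z'\ne z_0$ on a side of $B_1\cap B_2$ through $z_0$. At $z'$, one of $x_1,x_5$ equals $v$, or one of $x_2,x_4$ equals $v'$. So the nonzero vector $d_3(z')=x_5-x_1=x_4-x_2$ is parallel to an edge. The segment $z^*z'$ avoids the corner $z_0$, and hence $d_3(z')\in\cone(B_3)$. Condition 2 holds after all, which proves the claim.

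\smallskip
Let $z$ be a vertex of $B_1\cap B_2\cap B_3$. Suppose that $z$ is a vertex of $B_{j+1}\cap B_{j+2}$ for an index $j$ that is not safe. Shift so that $j=3$. The claim and Lemma~\ref{lem:align} give $(B_1,B_2,B_3)\in\AL$. So assume that every such index is safe.

\emph{Case 1: $z$ is a corner of a patch.} Shift so that this patch is $B_1$. Then $B_1^+(z)$ is an endpoint $v$ of $f_1$, and $z\in\Gamma_v$. The point $z$ is a vertex of both $B_1\cap B_2$ and $B_1\cap B_3$, so $2$ and $3$ are safe. Lemma~\ref{lem:root}(2) gives $(v,B_2,B_3)\in\RL$.

\emph{Case 2: $z$ is a corner of no patch.} Then $z$ lies on two nonparallel sides that belong to different patches. Shift so that one of them is the side $(v+f_4)/2$ of $B_1$, where $v$ is an endpoint of $f_1$. The other is a side of $B_i$ with $i\in\{2,3\}$. Hence $(z,B_i)$ is a pin of $v$. Since $z$ is a vertex of $B_1\cap B_i$, the remaining index is safe. Lemma~\ref{lem:root}(1) gives $(v,B_2,B_3)\in\RL$.
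\end{proof}

\section{Computation: proof of Theorem~\ref{thm:alg}}\label{sec:alg}

\subsection{The algorithm}

Consider two patches $B_2,B_3$, and put $\Omega=B_2\cap B_3$. Extend their ends affinely to the whole plane. For points $y,y'$ with midpoint $z$, put
\[
G(y,y')=A\bigl(y,\;B_2^+(z),\;B_3^+(z),\;y',\;B_2^-(z),\;B_3^-(z)\bigr).
\]
This is a quadratic polynomial. Call $(y,y')$ \emph{valid} if $y,y'\in P$ and $z\in\Omega$. A valid pair gives a hexad in $P$.

We compute $\RL$ and $\AL$, generate the following candidates, discard those that are not valid, and return one of largest value.

\begin{description}
\item[Step 1.] Take every ordered pair of distinct vertices $x_1,x_3$, and each of the at most two vertices $x_5$ maximizing $[x_3-x_1,\,\cdot\,]$. If $(P+x_1)\cap(P+x_3)\cap(P+x_5)$ contains a point $2z$, complete $x_1,x_3,x_5$ to a hexad with center $z$.

\item[Step 2.] For each triple in $\AL$, maximize the value over the centers $z\in B_1\cap B_2\cap B_3$.

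\item[Step 3.] For each $(v,B_2,B_3)\in\RL$, do the following.
\begin{enumerate}
\item[(a)] Intersect each side of $2\Omega-v$ with $P$, and maximize $G(v,\cdot)$ over this segment. If $\Omega$ is a segment or a point, it counts as its own side.
\item[(b)] Apply Lemma~\ref{lem:query}(3) to $G(v,\cdot)$. Take $(v,y')$ for each returned point $y'$.
\item[(c)] Consider each edge $f\ni v$ along which $G(\cdot,y')$ is strictly concave. This property does not depend on $y'$. Let $\pi(y')$ be the maximizer of $G(\cdot,y')$ on the line of $f$. It is affine in $y'$. Apply Lemma~\ref{lem:query}(3) to $F(y')=G(\pi(y'),y')$, and take $(\pi(y'),y')$ for each returned point $y'$.
\end{enumerate}

\item[Step 4.] For each pair $(B_2,B_3)$ occurring in $\RL$, put
\[
V=\{v\mid(v,B_2,B_3)\in\RL\},\qquad V'=\{v'\mid(v',\overline{B_2},\overline{B_3})\in\RL\}.
\]
Maximize $G$ over the valid pairs in $V\times V'$.
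\end{description}

\subsection{Correctness}

All retained candidates are hexads in $P$. We show that one of them has value $h(P)$. If some point of $x^*$ is interior to $P$, shift it to position 2. Step 1 then succeeds by Lemma~\ref{lem:interior}. Otherwise take the edges and patches of Lemma~\ref{lem:stable}.

\emph{Case 1: some point of $x^*$ is a vertex.} Shift so that $x_1=v$ is a vertex. By Lemma~\ref{lem:root}(2), $(v,B_2,B_3)\in\RL$. If $x_4$ is also a vertex, the same lemma applied to the shift by three gives $x_4\in V'$, and Step 4 succeeds. If $z^*\in\partial\Omega$, Step 3(a) succeeds. Otherwise $z^*$ is interior to $\Omega$ and $x_4$ is in the relative interior of $f_4$. Then $(v,y')$ is valid for all $y'\in P$ near $x_4$. By optimality and Lemma~\ref{lem:stable}(2), $x_4$ is a peak of $G(v,\cdot)$, and Step 3(b) succeeds.

\emph{Case 2: no point of $x^*$ is a vertex.} Apply Lemma~\ref{lem:complete}. If $(B_1,B_2,B_3)\in\AL$, Step 2 succeeds. Otherwise $(v,B_2,B_3)\in\RL$ with $v\in f_1$. By Lemma~\ref{lem:stable}(2), $G$ is strictly concave on $f_1\times f_4$, and it has a local maximum at the interior point $(x_1,x_4)$. So Step 3(c) considers $f=f_1$, we have $\pi(x_4)=x_1$, and $F$ is strictly concave along $f_4$. For $y'\in P$ near $x_4$, the pair $(\pi(y'),y')$ is valid. Hence $x_4$ is a peak of $F$, and Step 3(c) succeeds.

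\subsection{Running time}

Steps 1 to 3 treat $O(n^2)$ items. Each takes $O(\log^2n)$ time by Lemma~\ref{lem:query}.

For Step 4, sort $\RL$ by its pairs of patches. For one pair, write
\[
G(y,y')=G_1(y)+G_2(y')+\langle Ny,y'\rangle
\]
with a $2\times2$ matrix $N$. For a fixed $v$, we must maximize the inner product with $(Nv,1)$ over the points $(v',G_2(v'))\in\mathbb{R}^3$ with $v'\in V'\cap(2\Omega-v)$. The set $V'$ is in convex position, and $\Omega$ is an intersection of eight half-planes. So these $v'$ form $O(1)$ intervals in the cyclic order of $V'$, which we find by binary search.

Build a balanced tree on $V'$. At each node store the convex hull of the lifted points below it, with its Dobkin--Kirkpatrick hierarchy \cite{DK}. For $m$ points this takes $O(m\log m)$ time and answers extreme point queries in $O(\log m)$ time. Each $v\in V$ queries $O(\log n)$ nodes. One pair of patches therefore costs $O((|V|+|V'|)\log^2n)$. The sum over all pairs is $O(|\RL|\log^2n)=O(n^2\log^2n)$.

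\subsection{Parallel edges}\label{sub:parallel}

We use symbolic perturbation \cite{EM}. Apply to $P$ the projective map
\[
(\xi_1,\xi_2)\mapsto\frac{(\xi_1,\xi_2)}{1+\delta\xi_1+\delta^2\xi_2}.
\]
For all small $\delta>0$, the image $P_\delta$ is convex, and nonparallel edges remain nonparallel. Edges with a common direction $(\alpha,\beta)$ become nonparallel, because $\delta\alpha+\delta^2\beta\ne0$.

Every quantity tested by the algorithm is a rational function of bounded degree in $O(1)$ vertices. Its sign as $\delta\to0^+$ is therefore found in constant time. So we can run the algorithm on $P_\delta$ symbolically, and take the limit of its output. The function $h$ is continuous, since it is translation invariant, monotone under inclusion and homogeneous of degree two. Hence the limit is an optimal hexad in $P$. With Fact~\ref{fact:value}, this proves Theorem~\ref{thm:alg}. \qed

\section{Hardness: proof of Theorem~\ref{thm:hard}}\label{sec:hard}

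Both parts follow from one construction.

\begin{lemma}[\textsc{Encoding}]\label{lem:encode}
Let $U$ be a sufficiently large integer. Let $X,Y,Z\subset[-U,U]$ be nonempty finite sets, given in sorted order, in each of which distinct elements differ by at least 1. With a linear number of arithmetic operations we can compute a number $h_0$ and, in counterclockwise order, the $|X|+3|Y|+|Z|+4$ vertices of a convex polygon $P$ such that:
\begin{enumerate}
\item[(Y)] if $a+b=c$ for some $a\in X$, $b\in Y$, $c\in Z$, none of which is the least or greatest element of its set, then $h(P)\ge h_0$;
\item[(N)] if $|a+b-c|\ge1$ for all $a\in X$, $b\in Y$, $c\in Z$, then $h(P)<h_0$.
\end{enumerate}
Each output number is a fixed rational function, with rational coefficients, of $U$ and at most one input element.
\end{lemma}

\textbf{Note}: In this section all implied constants are absolute, and $o(1)$ refers to $U\to\infty$. We put
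\[
\eta=\frac1{1000U},\qquad W=4U,\qquad M=U^3,\qquad \varepsilon=M^{-5}.
\]

\subsection{A hexagon with tilted supporting lines}

Let $H$ be the hexagon of area 3 with vertices
\[
p_1=(1,0),\quad p_2=(1,1),\quad p_3=(0,1),\quad p_{j+3}=-p_j.
\]
Its chords $u_j=p_{j+1}-p_{j-1}$ are $u_1=(1,2)$, $u_2=(-1,1)$, $u_3=(-2,-1)$ and $u_{j+3}=-u_j$. Put
\[
m_1=(1,-1),\quad m_2=(-2,1),\quad m_3=(1,0),\quad m_{j+3}=m_j,\qquad \tau_j=u_j+\eta m_j .
\]
If $x=p+\delta$ is a hexad, then so is $\delta$. Since $m_1+m_2+m_3=0$, we have $\sum_j[\delta_j,m_j]=0$. Expanding \eqref{eq:value} gives
\begin{equation}\label{eq:expand}
A(p+\delta)=3+\frac12\sum_{j=1}^6[\delta_j,\tau_j]+A(\delta).
\end{equation}
Also
\begin{equation}\label{eq:det}
|[\tau_j,\tau_{j+3}]|=2\eta\,|[u_j,m_j]|\ge2\eta\ge1/M .
\end{equation}

Let $L$ be the set of $t\in\mathbb{R}^6$ for which $(t_j\tau_j)_j$ is a hexad, and let $Q(t)$ be the value of this hexad. Writing its center as $\eta(\alpha,\beta)$, we find that $L$ is the plane
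\begin{align*}
t_1,\,t_4&=\tfrac13\bigl(2\alpha-\beta\pm\eta(\alpha+\beta)\bigr),\\
t_2,\,t_5&=-(\alpha+\beta)\pm\eta(\alpha+2\beta),\\
t_3,\,t_6&=\alpha-2\beta\mp\eta\beta .
\end{align*}
Use $s=t_1$ and $r=t_2$ as coordinates on $L$. Then
\begin{equation}\label{eq:forms}
t_4=\sigma s+\rho r,\qquad t_3=\lambda s+\mu r,
\end{equation}
where $\sigma,\mu=1+O(\eta)$, $\lambda=3+O(\eta)$ and $\rho=\frac23\eta+O(\eta^2)$. In particular $1/\rho=(1500+o(1))U$.

Since $[u_1,u_2]=[u_2,u_3]=[u_1,u_3]=3$, the form $Q$ tends, as $\eta\to0$, to
\[
3\bigl(sr+(s+r)(3s+r)\bigr)=9s^2+15sr+3r^2 .
\]
The forms $t_1^2+t_4^2$, $t_2^2$ and $t_3^2-\lambda^2s^2$ tend to $2s^2$, $r^2$ and $r^2+6sr$, which are a basis of the binary quadratic forms. Hence, exactly on $L$,
\begin{equation}\label{eq:Q}
Q=c_1(t_1^2+t_4^2)+c_2t_2^2+c_3(t_3^2-\lambda^2s^2),
\qquad (c_1,c_2,c_3)=\bigl(\tfrac92,\tfrac12,\tfrac52\bigr)+O(\eta).
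\end{equation}
Put $c_4=c_1$ and $c_5=c_6=0$. All these coefficients are rational functions of $\eta$.

\subsection{The polygon}

Define
\[
S_1=X/\sigma,\quad S_2=Y/\rho,\quad S_3=\{\mu r\pm W\mid r\in S_2\},\quad S_4=Z,\quad S_5=S_6=\{-M,M\}.
\]
All these sets lie in $[-M,M]$. Since $\mu/\rho>2W$, the numbers $\mu r-W$ and $\mu r+W$ are consecutive in $S_3$ for each $r\in S_2$.

Let $\nu_j=2p_j/[p_j,\tau_j]=(1+O(\eta))p_j$. The \emph{$j$-coordinates} $(t,w)$ of a point $y$ are defined by
\[
y=p_j+\varepsilon t\,\tau_j-\varepsilon^2w\,\nu_j,
\qquad\text{so that}\qquad \tfrac12[y-p_j,\tau_j]=-\varepsilon^2w .
\]
\emph{Cluster $j$} consists of the points with $j$-coordinates $(t,c_jt^2)$, where $t\in S_j$. Let $P$ be the convex hull of the six clusters, and put
\[
h_0=3-\varepsilon^2(c_3W^2+1).
\]
The Hausdorff distance between $P$ and $H$ is $O(\varepsilon M)$.

For consecutive elements $a<b$ of $S_j$ and $t\in[a,b]$, put $\varphi_j(t)=(t-a)(b-t)$. Outside $I_j=[\min S_j,\max S_j]$, put $\varphi_j(t)=M\dist(t,S_j)$. The function
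\[
g_j(t)=c_j\bigl(t^2+\varphi_j(t)\bigr)
\]
is convex and nonnegative. On $I_j$ it is the piecewise linear interpolant of cluster $j$. For $t=O(M)$, it has size $O(M^2)$ and slopes $O(M)$.

\begin{fact}\label{fact:shape}
\begin{enumerate}
\item The cluster points are the vertices of $P$. Their counterclockwise order is by $j$ and then by $t$.
\item A point of $P$ whose $j$-coordinates have $t=O(M)$ satisfies $w\ge g_j(t)$.
\item A point whose $j$-coordinates satisfy $t\in I_j$ and $g_j(t)\le w=O(M^2)$ lies in $P$.
\end{enumerate}
\end{fact}

\begin{proof}
We have $\frac12[p_k-p_j,u_j]\le-\frac12$ for $k\ne j$. So in $j$-coordinates the other clusters have $w\ge1/(4\varepsilon^2)$ and $t=O(1/\varepsilon)$. They lie strictly above every line with slope $O(M)$ and intercept $O(M^2)$. If such a line supports cluster $j$ from below, it therefore supports $P$.

Apply this to the tangents of $w=c_jt^2$ for $j\le4$, and to the line $w=0$ for $j=5,6$. This gives part 1. Applying it to the supporting lines of $g_j$ gives part 2. For part 3, the point $y$ with coordinates $(t,g_j(t))$ lies in $P$. So does $y-\nu_j$, which is within $o(1)$ of the origin. The point in question lies between these two.
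\end{proof}

\subsection{The second-order problem}

For $t\in L$ put $\Psi(t)=Q(t)-\sum_jg_j(t_j)$. By \eqref{eq:Q},
\begin{equation}\label{eq:psi}
\Psi(t)=-c_1\varphi_1(s)-c_1\varphi_4(t_4)-c_2\varphi_2(r)-c_3\bigl(\varphi_3(t_3)+\lambda^2s^2\bigr).
\end{equation}

\begin{fact}\label{fact:model}
Under the hypothesis of (Y), there is $t\in L$ with $\Psi(t)=-c_3W^2$ and $[t_j-\frac12,t_j+\frac12]\subset I_j$ for all $j$. Under the hypothesis of (N), $\Psi\le-c_3W^2-2$ on all of $L$.
\end{fact}

\begin{proof}
In case (Y), take $s=a/\sigma$ and $r=b/\rho$. Then $t_4=c$ by \eqref{eq:forms}, so the first three terms of \eqref{eq:psi} vanish. Since $|t_3-\mu r|=|\lambda s|\le W-1$, we have $\varphi_3(t_3)=W^2-\lambda^2s^2$. This gives the value of $\Psi$, and the inclusion for $j=3$. The inclusions for $j=1,2,4$ hold because $a,b,c$ are not extreme. Those for $j=5,6$ hold because $t_5,t_6=O(U^2)$.

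In case (N), take any $t\in L$. Let $r_0\in S_2$ be nearest to $r$, and put $D=|r-r_0|$. We have
\[
\varphi_3(t_3)\ge\max\{0,\;W^2-(t_3-\mu r_0)^2\},\qquad |t_3-\mu r_0|\le\mu D+|\lambda s| .
\]
Therefore
\[
W^2-\varphi_3(t_3)-\lambda^2s^2\le\min\{W,\ \mu D+|\lambda s|\}^2-\lambda^2s^2\le2\mu WD .
\]
The gaps in $S_1,S_2,S_4$ are at least $1/\sigma$, $1/\rho$ and $1$, respectively. Hence
\[
\varphi_1(s)\ge\frac{\dist(\sigma s,X)}{2\sigma^2},\qquad
\varphi_2(r)\ge\frac D{2\rho},\qquad
\varphi_4(t_4)\ge\frac{\dist(t_4,Z)}2 .
\]
Moreover $c_2/(2\rho)-2c_3\mu W=(355+o(1))U\ge2\rho$, and $\rho D=\dist(\rho r,Y)$. Substituting in \eqref{eq:psi},
\[
\Psi(t)+c_3W^2\le-2\bigl(\dist(\sigma s,X)+\dist(\rho r,Y)+\dist(\sigma s+\rho r,Z)\bigr).
\]
By the triangle inequality, the three distances sum to at least $\min|a+b-c|\ge1$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:encode}}

The claims on the size and the computation of $P$ follow from the construction and Fact~\ref{fact:shape}(1).

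\begin{proof}[Proof of (Y)]
Take $t$ from Fact~\ref{fact:model}, and put $w_j=g_j(t_j)+\frac1{12}$. For $j=1,2,3$, define $t'_j$ and $t'_{j+3}$ by
\[
t'_j\tau_j+t'_{j+3}\tau_{j+3}=t_j\tau_j+t_{j+3}\tau_{j+3}+\varepsilon(w_j\nu_j+w_{j+3}\nu_{j+3}).
\]
The points $x_j=p_j+\delta_j$ with $j$-coordinates $(t'_j,w_j)$ then form a hexad. By \eqref{eq:det}, $t'_j-t_j=O(\varepsilon M^3)=O(M^{-2})$. So $t_j'\in I_j$ and $g_j(t'_j)=g_j(t_j)+O(1/M)\le w_j$. By Fact~\ref{fact:shape}(3), the hexad is in $P$.

Since $\delta_j/\varepsilon=t_j\tau_j+O(M^{-2})$, we have $A(\delta)=\varepsilon^2(Q(t)+O(1/M))$. Now \eqref{eq:expand} gives
\[
A(x)=3+\varepsilon^2\bigl(\Psi(t)-\tfrac12+O(1/M)\bigr)\ge h_0 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of (N)]
Suppose that $x$ is a hexad in $P$ with $A(x)\ge h_0$.

\emph{Step 1: after a shift, $x=p+\delta$ with $\delta=o(1)$.} As $U\to\infty$, the polygon $P$ tends to $H$ uniformly in the input, and $h_0\to3$. By compactness, it suffices to check that a hexad $q$ in $H$ of value at least 3 is a shift of $p$. By Fact~\ref{fact:value} its hull is $H$, so its points are the six vertices of $H$. Each of $[q_1,q_2]$, $[q_2,q_3]$, $[q_1,q_3]$ is then $\pm1$, so all three equal $1$. This forces $q_1,q_2,q_3$ to be consecutive in counterclockwise order.

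\emph{Step 2: $\delta=O(\varepsilon M)$.} There is an absolute $\kappa>0$ with $\frac12[y-p_j,\tau_j]\le-\kappa|y-p_j|$ for all $y\in H$. Indeed, this holds at the vertices, and it extends by convexity. Each $x_j$ is within $O(\varepsilon M)$ of $H$, so \eqref{eq:expand} gives
\[
h_0-3\le-\kappa\sum_j|\delta_j|+O(\varepsilon M)+O\Bigl(\sum_j|\delta_j|^2\Bigr).
\]
The left side is $-O(\varepsilon^2U^2)$. By Step 1 the last term is absorbed in the first, and the bound follows.

\emph{Step 3: comparison with $\Psi$.} Let $(t'_j,w_j)$ be the $j$-coordinates of $x_j$. By Step 2, $t'_j=O(M)$. So $w_j\ge g_j(t'_j)\ge0$ by Fact~\ref{fact:shape}(2). By \eqref{eq:expand},
\[
\varepsilon^2\sum_jw_j=3-A(x)+A(\delta)\le O(\varepsilon^2M^2),
\]
and hence $w_j=O(M^2)$. Since $\delta$ is a hexad, the three vectors $t'_j\tau_j+t'_{j+3}\tau_{j+3}$ agree up to $O(\varepsilon M^2)$. By \eqref{eq:det}, there is $t\in L$ with $t-t'=O(M^{-2})$. Then $w_j\ge g_j(t_j)-O(1/M)$ and $A(\delta)=\varepsilon^2(Q(t)+O(1/M))$. By \eqref{eq:expand} and Fact~\ref{fact:model},
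\[
A(x)\le3+\varepsilon^2\bigl(\Psi(t)+O(1/M)\bigr)\le3-\varepsilon^2\bigl(c_3W^2+2-O(1/M)\bigr)<h_0 .
\]
This is a contradiction.
\end{proof}

\subsection{The two reductions}

Given nonempty sets $X,Y,Z\subset[-K,K]$, where $K$ is a large integer, we \emph{pad} them by adding $\pm4K$ to $X$, $\pm16K$ to $Y$ and $\pm64K$ to $Z$. A triple that uses a new element has $|a+b-c|\ge2K$, and no old element is extreme any more. We then apply Lemma~\ref{lem:encode} with $U=64K$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
For part 2, sort and pad the 3SUM instance. For integers, $a+b\ne c$ implies $|a+b-c|\ge1$. So $h(P)\ge h_0$ if and only if the instance has a solution. Since $U=n^{O(1)}$, all output numbers have $O(\log n)$ bits.

For part 1, given $\xi\in[0,2n]^n$, put $K=5n^2$ and
\[
X=\{-3ni\mid1\le i\le n\},\qquad Y=\{3ni+\xi_i\mid1\le i\le n\},\qquad Z=\{0,2,\dots,2n\}.
\]
The order of each set is known in advance, and its gaps are at least 1. After padding we obtain, in $O(n)$ operations, a polygon $P(\xi)$ with $O(n)$ vertices. Let
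\[
E=\{\xi\in[0,2n]^n\mid h(P(\xi))<h_0\}.
\]
By (N), the set $E$ contains the $n^n$ points of the cube whose coordinates are all odd integers. By (Y), it contains no point with an even integer coordinate. Hence $E$ has at least $n^n$ connected components.

By Ben-Or's theorem \cite{BO}, an algebraic computation tree deciding a subset of $\mathbb{R}^n$ with $C$ components has depth at least $k_1\log C-k_2n$, for absolute constants $k_1,k_2>0$. Deciding $E$ therefore needs depth $\Omega(n\log n)$. Testing $\xi\in[0,2n]^n$ and building $P(\xi)$ take only $O(n)$ steps, which proves part 1.
\end{proof}

\paragraph{Open problem.} Can the recent subquadratic methods for 3SUM be extended to compute $h(P)$ in $O(n^{2-\delta})$ time for some $\delta>0$?

\end{document}
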